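\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\pa}{\operatorname{par}}
\newcommand{\Law}{\operatorname{Law}}

\title{The inverse Furstenberg correspondence principle for locally compact groups, non-cancellative semigroups and continuum many sets}
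\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rodr\'iguez Mart\'in proved that, in a countably infinite cancellative amenable semigroup, the correlations of a set in a measure preserving system can be realized as densities along any given F{\o}lner sequence. We prove this for every non-compact locally compact group with a F{\o}lner sequence, and for every countable semigroup with a F{\o}lner sequence, except those which have one of bounded cardinality (where the statement is false). For these semigroups, and for second countable groups, we realize continuum many sets simultaneously. Thus a whole system embeds equivariantly in the density algebra if and only if its measure algebra has cardinality at most $\cc$. For general amenable semigroups, where F{\o}lner sequences must be replaced by Reiter sequences, we show that the principle can fail, and that, with the same exception, it holds along a subsequence.
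\end{abstract}

\section{Introduction}

This article extends the inverse of Furstenberg's correspondence principle from \cite{RM} in three directions: the acting group need not be discrete, the acting semigroup need not be cancellative, and continuum many sets can be treated at once. We also examine what remains of the principle in amenable semigroups which have no F{\o}lner sequence.

We begin with the averaging schemes. Let $S$ be either a locally compact Hausdorff group with a left Haar measure $|\cdot|$, or a countable discrete semigroup with counting measure $|\cdot|$. Write $s^{-1}A=\{x\in S: sx\in A\}$ and, for a measure $\nu$, $(s\nu)(A)=\nu(s^{-1}A)$. The total variation norm is denoted by $\|\cdot\|$, and $\cc=2^{\aleph_0}$.

\begin{definition}
A \emph{F{\o}lner sequence} in $S$ is a sequence $F=(F_N)$ of compact sets of positive measure with $|F_N\sd sF_N|/|F_N|\to0$ for each $s\in S$. A \emph{Reiter sequence} is a sequence $\nu=(\nu_N)$ of probability measures with densities in $L^1(S)$ such that $\|s\nu_N-\nu_N\|\to0$ for each $s\in S$. The \emph{density} of a Borel set $A$ is $d_\nu(A)=\lim_N\nu_N(A)$, when the limit exists.
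\end{definition}

The uniform measures on a F{\o}lner sequence form a Reiter sequence, and we identify the two. A locally compact group with a Reiter sequence is amenable. A countable semigroup is (left) amenable if and only if it has a Reiter sequence \cite{Day}, but it need not then have a F{\o}lner sequence \cite{Kl}.

A \emph{measure preserving system} (m.p.s.) $(X,\B,\mu,(T_s)_{s\in S})$ consists of an arbitrary probability space and measure preserving maps with $T_sT_t=T_{st}$. For a locally compact group we also require that $T_e$ be the identity and that $\mu(B\sd T_g^{-1}B)\to0$ as $g\to e$, for each $B\in\B$.

\begin{definition}
A family $(A_\alpha)_{\alpha\in I}$ of Borel subsets of $S$ \emph{realizes} a family $(B_\alpha)_{\alpha\in I}$ in $\B$ \emph{along} $\nu$ if, for all $r\in\N$, $\alpha_1,\dots,\alpha_r\in I$ and $h_1,\dots,h_r\in S$,
\begin{equation}\label{eq:realize}
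d_\nu\left(h_1^{-1}A_{\alpha_1}\cap\dots\cap h_r^{-1}A_{\alpha_r}\right)
=\mu\left(T_{h_1}^{-1}B_{\alpha_1}\cap\dots\cap T_{h_r}^{-1}B_{\alpha_r}\right).
\end{equation}
\end{definition}

By inclusion--exclusion, \eqref{eq:realize} extends to all finite Boolean combinations. These may also involve the untranslated sets $A_\alpha$, even if $S$ has no identity, because applying $s^{-1}$ to a set does not change its density.

Furstenberg's correspondence principle \cite{Fu} produces a system from a set of integers. The following theorem goes the other way.

\begin{theorem}[{Rodr\'iguez Mart\'in, \cite[Theorems 1.6 and 3.20]{RM}}]\label{thm:RM}
Let $S$ be a countably infinite, cancellative, amenable semigroup and let $F$ be a F{\o}lner sequence in $S$. Then any single measurable set in any m.p.s. is realized along $F$ by a subset of $S$.
\end{theorem}

\begin{remark}
For countable groups, Theorem \ref{thm:RM} was found independently by Farhangi and Tucker-Drob \cite{FT}, who also work with Reiter sequences. The case of the integers with the usual density was treated by Avigad \cite{Av} and by Fish and Skinner \cite{FS}. A version for countably many sets is mentioned, without proof, in \cite[Remark 3.16]{RM}. Bergelson and Zelada \cite{BZ} have since proved an approximate version for countable abelian groups which is uniform in the F{\o}lner sequence. In the absence of dynamics, Fremlin \cite[\S491]{Fr} showed that every probability algebra of cardinality at most $\cc$ embeds in the asymptotic density algebra of $\N$.
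\end{remark}

Once cancellation is dropped, an infinite semigroup can behave like a finite one. For instance, the singletons $\{N\}$ form a F{\o}lner sequence in $(\N,\max)$. We call a countable semigroup \emph{degenerate} if it has a F{\o}lner sequence of bounded cardinality. Our main result is the following.

\begin{theorem}[Inverse correspondence principle]\label{thm:main}
Let $S$ be either
\begin{enumerate}[label=\textup{(\alph*)}]
\item a non-compact, second countable, locally compact amenable group, or
\item a non-degenerate countable semigroup which has a F{\o}lner sequence.
\end{enumerate}
Let $\nu$ be any F{\o}lner or Reiter sequence in $S$. Then every family of at most $\cc$ measurable sets, in any m.p.s., is realized along $\nu$ by a family of Borel subsets of $S$.
\end{theorem}

The group need not be unimodular, \eqref{eq:realize} holds for all shifts rather than almost all, and the proof is in ZFC. Infinite cancellative semigroups are non-degenerate (Lemma \ref{lem:quot}), so Theorem \ref{thm:main} contains Theorem \ref{thm:RM}. Fremlin's theorem is the case of the trivial action of $\N$ with $F_N=\{1,\dots,N\}$. To our knowledge, the result is new already for one set when $S$ is a general non-discrete group or non-cancellative semigroup, and already for $S=\Z$ when the family is uncountable.

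\begin{remark}\label{rem:sharp}
The bound $\cc$ is optimal, by Corollary \ref{cor:embed} below. Moreover, the theorem fails for every compact group and every degenerate semigroup, even for one set $B$ and the trivial action. In a degenerate semigroup, take a F{\o}lner sequence of bounded cardinality, along which all densities are rational, and let $\mu(B)$ be irrational. In a compact group of measure $1$, take $F_N=S$ and $\mu(B)=1/2$. We would need $|A|=|A\cap h^{-1}A|=1/2$ for all $h$, whereas $\int|A\cap h^{-1}A|\,dh=|A|^2$.
\end{remark}

For countable families, second countability is not needed.

\begin{theorem}\label{thm:lc}
Let $G$ be any non-compact locally compact group with a F{\o}lner or Reiter sequence $\nu$. Then every countable family of measurable sets, in any m.p.s., is realized along $\nu$.
\end{theorem}

One would like to go further and assume in Theorem \ref{thm:main}(b) only that $S$ is non-degenerate and amenable. That statement is false, but for countable families it can be repaired by passing to a subsequence.

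\begin{theorem}\label{thm:amenable}\leavevmode
\begin{enumerate}[label=\textup{(\arabic*)}]
\item Let $S$ be a non-degenerate countable amenable semigroup. Every Reiter sequence in $S$ has a subsequence along which every countable family of measurable sets, in every m.p.s., is realized.
\item There are a non-degenerate, right cancellative, countable amenable monoid $S$, a Reiter sequence $\nu$ in $S$, and a set $B$ in a m.p.s. such that no subset of $S$ realizes $B$ along $\nu$.
\end{enumerate}
\end{theorem}

We do not know whether ``countable family'' can be replaced by ``family of at most $\cc$ sets'' in Theorems \ref{thm:lc} and \ref{thm:amenable}(1).

The proofs in \cite{RM,FT} rest on exact congruent tilings of countable amenable groups, which we do not use. We first approximate the given family by finite families of sets defined locally from Poisson processes. We then turn these random sets into deterministic ones. The main difficulty with $\cc$ sets is that a diagonal argument cannot meet uncountably many convergence requirements. We overcome it by arranging the sets in $\omega_1$ conditionally independent layers, so that each set can be approximated at its own speed.

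The article is organized as follows. Section \ref{sec:app} contains two consequences of Theorem \ref{thm:main}. In Section \ref{sec:dens} we reduce Theorem \ref{thm:main}(a) to an approximation result and deduce Theorem \ref{thm:lc}. The approximation result is proved in Section \ref{sec:approx}. In Section \ref{sec:semi} we deduce part (b) from part (a), and in Section \ref{sec:noF} we prove Theorem \ref{thm:amenable}.

\section{Some applications of the main theorem}\label{sec:app}

In this section $S$ and $\nu$ are as in Theorem \ref{thm:main}. The \emph{density algebra} $\mathfrak{D}_\nu$ is the Boolean algebra of Borel subsets of $S$ modulo those of density $0$. Each map $A\mapsto h^{-1}A$ induces an endomorphism of it. The next corollary identifies the systems which it contains.

\begin{cor}\label{cor:embed}
Let $\mathfrak{B}$ be the measure algebra of a m.p.s. The following are equivalent:
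\begin{enumerate}[label=\textup{(\arabic*)}]
\item $\mathfrak{B}$ has cardinality at most $\cc$.
\item There is a Boolean homomorphism $\Phi:\mathfrak{B}\to\mathfrak{D}_\nu$ with $d_\nu(\Phi(B))=\mu(B)$ and $\Phi(T_h^{-1}B)=h^{-1}\Phi(B)$ for all $B\in\mathfrak{B}$ and $h\in S$.
\end{enumerate}
\end{cor}

\begin{proof}
Assume (1). Choose one representative $B_\alpha$ of each element of $\mathfrak{B}$, realize this family by $(A_\alpha)$, and send the class of $B_\alpha$ to that of $A_\alpha$. If a Boolean combination of the $B_\alpha$ and their translates is null, the corresponding combination of the $A_\alpha$ has density $0$. Hence this map is an equivariant homomorphism. Conversely, a map as in (2) is injective, and $S$ has only $\cc$ Borel subsets.
\end{proof}

There is also a version for functions, which extends the inverse half of \cite[Theorem 2.7]{RM}.

\begin{cor}\label{cor:functions}
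Let $D$ be a compact metric space and let $f_\alpha:X\to D$, $\alpha\in I$, be at most $\cc$ measurable functions on a m.p.s. There are Borel functions $z_\alpha:S\to D$ such that, for all $\alpha_i\in I$, $h_i\in S$ and continuous $p:D^r\to\mathbb{C}$,
\[
\lim_N\int p\big(z_{\alpha_1}(h_1g),\dots,z_{\alpha_r}(h_rg)\big)\,d\nu_N(g)
=\int p\big(f_{\alpha_1}\circ T_{h_1},\dots,f_{\alpha_r}\circ T_{h_r}\big)\,d\mu .
\]
\end{cor}

\begin{proof}
Take a continuous surjection $\psi:\{0,1\}^\N\to D$. It has a Borel section, so $f_\alpha=\psi\circ(1_{B_{\alpha,j}})_{j\in\N}$ for some $B_{\alpha,j}\in\B$. Realize these sets by sets $A_{\alpha,j}$, and put $z_\alpha=\psi\circ(1_{A_{\alpha,j}})_{j}$. The conclusion holds because $p\circ(\psi\times\dots\times\psi)$ is a uniform limit of functions of finitely many coordinates.
\end{proof}

In particular, let $G$ be a countably infinite amenable group. By Corollary \ref{cor:functions} and the Stone--Weierstrass theorem, every invariant Radon probability measure on the non-metrizable full shift $([0,1]^{\cc})^G$ has a generic point along any given F{\o}lner sequence.

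\section{From random sets to densities}\label{sec:dens}

Until the end of Section \ref{sec:approx}, except in the proof of Theorem \ref{thm:lc}, $G$ is a group as in Theorem \ref{thm:main}(a) and $\nu$ is a Reiter sequence in $G$. Integrals $dt$ refer to left Haar measure, and $\check\lambda(E)=|E^{-1}|$ is the associated right Haar measure.

Let $\Sigma_n=\{0,\dots,n\}\times\{0,1\}^n$ and $\Sigma=\bigsqcup_n\Sigma_n$. We call the elements of $\Sigma$ \emph{names}; the \emph{level} of a name is its first coordinate. Let $\Omega$ be the Polish space of families $\omega=(\omega_\sigma)_{\sigma\in\Sigma}$ of locally finite counting measures on $G\times[0,\infty)\times[0,1]$. Under the probability measure $\PP$, let the $\omega_\sigma$ be independent Poisson processes with intensity $\check\lambda\otimes\mathrm{Leb}\otimes\mathrm{Leb}$. A point $(c,\tau,u)$ has \emph{center} $c$, \emph{time} $\tau$ and \emph{mark} $u$. We obtain $g\omega$ from $\omega$ by replacing each center $c$ by $cg^{-1}$. This is a continuous action of $G$ which preserves $\PP$.

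\begin{definition}
A Borel set $C\subseteq\Omega$ is \emph{local} if there is a compact $W\subseteq G$ such that $1_C(\omega)$ depends only on the points of $\omega$ with center in $W$. In that case $1_C(g\omega)$ depends only on the points with center in $Wg$.
\end{definition}

A \emph{pattern} of length $r$ is a list $w=((\alpha_1,h_1),\dots,(\alpha_r,h_r))$ of indices $\alpha_i\in I$ and shifts $h_i\in G$. Given local sets $C^n_\alpha$, we write
\[
y_n^w(\omega)=\prod_{i=1}^r1_{C^n_{\alpha_i}}(h_i\omega),\qquad p_n(w)=\int y_n^w\,d\PP .
\]

\begin{prop}\label{prop:approx}
Let $(B_\alpha)_{\alpha\in I}$ be a family of at most $\cc$ measurable sets in a m.p.s. There are local sets $C_\alpha^n$, for $\alpha\in I$ and $n\in\N$, such that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item for each $n$, the collection $\{C^n_\alpha:\alpha\in I\}$ is finite;
\item for each pattern $w$, $\ p_n(w)\to\mu\big(\bigcap_iT_{h_i}^{-1}B_{\alpha_i}\big)$.
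\end{enumerate}
\end{prop}

\begin{prop}\label{prop:real}
Let $C^n_\alpha$ be local sets satisfying \textup{(i)}, and suppose that $p(w)=\lim_np_n(w)$ exists for every pattern $w$. Then there are Borel sets $A_\alpha\subseteq G$ with $d_\nu\big(\bigcap_ih_i^{-1}A_{\alpha_i}\big)=p(w)$ for every pattern $w$.
\end{prop}

Theorem \ref{thm:main}(a) follows at once from these two propositions. We prove the second one here, using three standard facts.

First, for a Borel probability measure $\rho$ on $G$, put $\rho*\nu_N=\int t\nu_N\,d\rho(t)$. Dominated convergence gives
\begin{equation}\label{eq:conv}
\|\rho*\nu_N-\nu_N\|\to0 .
\end{equation}
Second, $\nu_N(U)\to0$ for every relatively compact Borel set $U$, because $U$ has infinitely many pairwise disjoint left translates. Third, amenability implies Leptin's condition \cite{EG}: for every compact $K\ni e$ and $\delta>0$ there is a compact $L$ with
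\begin{equation}\label{eq:leptin}
|L|>0\quad\text{and}\quad|KL|\leq(1+\delta)|L| .
\end{equation}

The next lemma replaces the tiling theorem. Its proof is an exhaustion argument in the spirit of \cite{CFW,OW}.

\begin{lemma}\label{lem:carve}
Let $K\ni e$ be compact, let $\delta>0$, and let $D\subseteq\Omega$ be Borel with $\PP(D)\leq\delta$. There are countably many pairwise disjoint Borel sets $P_i\subseteq G$, each contained in a right translate of one fixed compact set, points $\omega_i\in\Omega$, and a Borel set $Z\subseteq G$ such that:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item for each $g\notin Z$ there is $i$ with $Kg\subseteq P_i$ and $g\omega_i\notin D$;
\item $\limsup_N\nu_N(Z)\leq6\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $L_0$ by applying \eqref{eq:leptin} to $K^{-1}K$, and put $F=KL_0$. The Borel set
\[
\partial F=\{g: Kg\cap F\neq\varnothing,\ Kg\not\subseteq F\}
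\]
is contained in $K^{-1}KL_0\setminus L_0$, so $|\partial F|\leq\delta|F|$.

We proceed by transfinite recursion. At step $i$ let $E_i=G\setminus\bigcup_{j<i}Fc_j$. If possible, choose $c_i\in G$ with
\[
|E_i\cap Fc_i|>0\quad\text{and}\quad|E_i\cap(\partial F)c_i|\leq2\delta|E_i\cap Fc_i|,
\]
and put $P_i=E_i\cap Fc_i$. The $P_i$ are disjoint and have positive measure. Since Haar measure is $\sigma$-finite, the recursion stops at a countable ordinal, leaving a Borel set $E$. By Fubini's theorem there is $\omega_i$ with $|\{g\in P_i:g\omega_i\in D\}|\leq\delta|P_i|$. Put
\[
Z_i=\big(E_i\cap(\partial F)c_i\big)\cup\{g\in P_i:g\omega_i\in D\},\qquad Z'=\bigcup_iZ_i,\qquad Z=E\cup Z' .
\]
Then $|Z_i|\leq3\delta|P_i|$.

Let $g\notin Z$. Since $g\notin E$, there is a least $i$ for which $Kg$ meets $Fc_i$, and then $Kg\subseteq E_i$. Since $g\notin Z_i$, we have $Kg\subseteq Fc_i$ and $g\omega_i\notin D$. This proves (1).

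Because the recursion has stopped, $|E\cap(\partial F)c|\geq2\delta|E\cap Fc|$ for every $c\in G$. After cancelling the modular function, this reads
\[
\int_{\partial F}1_E(tc)\,dt\geq2\delta\int_F1_E(tc)\,dt .
\]
Integrating against $d\nu_N(c)$ and using \eqref{eq:conv}, we get $\delta|F|\nu_N(E)\geq2\delta|F|\nu_N(E)-o(1)$. Hence $\nu_N(E)\to0$.

Finally, let $M=K^{-1}F$, so that $Z_i\cup P_i\subseteq Mc_i$. Choose a compact $L$ of positive measure with $|MM^{-1}L|\leq2|L|$. If $Z_i$ meets $Lg$, then $P_i\subseteq MM^{-1}Lg$. Therefore
\[
|Z'\cap Lg|\leq3\delta|MM^{-1}Lg|\leq6\delta|Lg|\qquad\text{for all }g\in G .
\]
If $\rho$ is normalized Haar measure on $L$, it follows that $(\rho*\nu_N)(Z')\leq6\delta$. Now (2) follows from \eqref{eq:conv}.
\end{proof}

Fix compact neighborhoods $K_1\subseteq K_2\subseteq\cdots$ of $e$ whose union is $G$.

\begin{lemma}\label{lem:lln}
Let $C^n_\alpha$ be local sets satisfying \textup{(i)}. For each $n$ there are a compactly supported probability measure $\rho_n$ on $G$ and a Borel set $D_n\subseteq\Omega$ with $\PP(D_n)\leq2^{-n}$ such that
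\[
\left|\int y_n^w(t\omega)\,d\rho_n(t)-p_n(w)\right|\leq\frac1n
\]
for all $\omega\notin D_n$ and all patterns $w$ of length at most $n$ with shifts in $K_n$.
\end{lemma}

\begin{proof}
There are finitely many tuples $(C_1,\dots,C_r)$, $r\leq n$, of members of $\{C^n_\alpha:\alpha\in I\}$. For each such tuple and each $\omega$, the function
\[
(h_1,\dots,h_r)\longmapsto\frac1{|K_1|}\int_{K_1}\prod_{i}1_{C_i}(h_it\omega)\,dt
\]
belongs to $C(K_n^r)$, by continuity of translation in $L^1_{\mathrm{loc}}(G)$. Together these functions define a bounded map $V$ from $\Omega$ to a finite product of spaces $C(K_n^r)$, which is a separable Banach space. The map $V$ is Borel because its point evaluations are. The point evaluations of $\int V\,d\PP$ are the numbers $p_n(w)$.

The value $V(\omega)$ depends only on the points with center in some compact set $W$. As $G$ is not compact, there are $s_1,s_2,\ldots\in G$ with the sets $Ws_j$ pairwise disjoint. The variables $V(s_j\omega)$ are then independent and identically distributed. By the strong law of large numbers in a separable Banach space, their averages converge almost surely in norm to $\int V\,d\PP$. So we may take for $\rho_n$ the law of $ts_j$, where $t\in K_1$ and $j\in\{1,\dots,J\}$ are independent and uniform, and $J$ is large.
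\end{proof}

We now use stage $n$ on the $n$-th member of a sequence of shells. This follows the idea of \cite[Lemma 3.13]{RM}, with summable errors in place of congruence of the tilings.

\begin{proof}[Proof of Proposition \ref{prop:real}]
Take $\rho_n$ and $D_n$ from Lemma \ref{lem:lln}. Choose increasing compact sets $H_n\supseteq\{e\}\cup K_n\operatorname{supp}\rho_n$. Apply Lemma \ref{lem:carve} with $K=H_{n+1}$, $\delta=2^{-n}$ and $D=D_n$, obtaining $P_{n,i}$, $\omega_{n,i}$ and $Z_n$. Choose $N_1<N_2<\cdots$ such that
\begin{equation}\label{eq:Nn}
\nu_N(Z_n)\leq7\cdot2^{-n}\quad\text{and}\quad\|\rho_n*\nu_N-\nu_N\|\leq2^{-n}\qquad\text{for }N\geq N_n .
\end{equation}

We define relatively compact Borel sets $\varnothing=U_0\subseteq U_1\subseteq\cdots$ recursively. Let $Q_n\supseteq U_{n-1}\cup K_n$ be a compact set with $\nu_N(Q_n)\geq1-1/n$ for all $N<N_{n+1}$. Let $U_n$ be the union of $Q_n$ and of all the sets $P_{n,i}$ which meet $Q_n$. Each $P_{n,i}$ is then either contained in $U_n$ or disjoint from it. The shells $R_n=U_n\setminus U_{n-1}$ partition $G$. Put
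\[
A_\alpha=\bigcup_{n,i}\{g\in R_n\cap P_{n,i}: g\omega_{n,i}\in C^n_\alpha\}.
\]

Fix a pattern $w$, and let $z$ be the indicator function of $\bigcap_jh_j^{-1}A_{\alpha_j}$. Let $n_0$ be so large that $w$ has length at most $n_0$ and shifts in $K_{n_0}$.

Let $n>n_0$ and $g\notin Z_{n-1}\cup Z_n$. The set $H_ng$ lies in a single piece of stage $n-1$ and in a single piece $P_{n,i}$ of stage $n$, and $g\omega_{n,i}\notin D_n$. Hence $1_{R_n}$ is constant on $H_ng$. If moreover $g\in R_n$, then $z(tg)=y_n^w(tg\omega_{n,i})$ for all $t\in\operatorname{supp}\rho_n$. Whether or not $g\in R_n$, we obtain
\[
\left|\int(1_{R_n}z)(tg)\,d\rho_n(t)-p_n(w)1_{R_n}(g)\right|\leq\frac1n1_{R_n}(g).
\]
For all other $g$ the left side is at most $1$. Integrating against $\nu_N$ and using \eqref{eq:Nn}, we get, for $N\geq N_n$,
\begin{equation}\label{eq:shell}
\left|\int_{R_n}z\,d\nu_N-p_n(w)\nu_N(R_n)\right|\leq22\cdot2^{-n}+\frac{\nu_N(R_n)}n .
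\end{equation}

Given a large $N$, let $m$ satisfy $N_m\leq N<N_{m+1}$, and sum \eqref{eq:shell} over $n_0<n\leq m$. The remaining shells have total mass at most $\nu_N(U_{n_0})+1/m$, which tends to $0$ as $N\to\infty$. Therefore
\[
\limsup_N\left|\int z\,d\nu_N-p(w)\right|\leq22\cdot2^{-n_0}+\frac1{n_0}+\sup_{n>n_0}|p_n(w)-p(w)| .
\]
Letting $n_0\to\infty$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lc} from Theorem \ref{thm:main}\textup{(a)}]
All the $\nu_N$ are concentrated on one $\sigma$-compact set $W$. The Reiter condition forces $gW\cap W\neq\varnothing$ for each $g$, so $G=WW^{-1}$ is $\sigma$-compact. By the Kakutani--Kodaira theorem \cite[Theorem 2.B.6]{CH}, any countable intersection of neighborhoods of $e$ in such a group contains a compact normal subgroup $H$ with $G/H$ second countable. Apply this to the neighborhoods $\{g:\mu(B_\alpha\sd T_g^{-1}B_\alpha)<1/n\}$, for $\alpha\in I$ and $n\in\N$.

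Up to null sets, $1_{B_\alpha}\circ T_g$ now depends only on $\alpha$ and $gH$. The joint law of these variables is a shift invariant measure on $\{0,1\}^{I\times G/H}$. It defines a m.p.s. for $G/H$, since the continuity condition holds for cylinder sets and hence for all measurable sets. The group $G/H$ is not compact, and the images of the $\nu_N$ form a Reiter sequence in it. Realize the sets $\{z:z(\alpha,H)=1\}$ along that sequence, and take preimages in $G$.
\end{proof}

\section{Approximation by local sets}\label{sec:approx}

In this section we prove Proposition \ref{prop:approx}. Put $x_\alpha(g)=1_{B_\alpha}\circ T_g$. For $J\subseteq I$, let $\B_J$ be the $G$-invariant $\sigma$-algebra generated by the $x_\alpha(g)$ with $\alpha\in J$ and $g\in G$, and let $\B_\alpha=\B_{\{\alpha\}}$. Fix a countable dense set $G_0\subseteq G$. The map $g\mapsto x_\alpha(g)$ is continuous in $L^1$, so up to null sets $\B_J$ is generated by the variables with $g\in G_0$. In particular, $L^2(\B_\alpha)$ is separable.

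We first arrange the indices in layers.

\begin{lemma}\label{lem:rank}
There are a map $\rk:I\to\omega_1$ and countable sets $\pa(\alpha)\subseteq\{\beta:\rk\beta<\rk\alpha\}$ with the following property. If $J(\alpha)=\{\beta\neq\alpha:\rk\beta\leq\rk\alpha\}$, then
\[
\E[f\mid\B_{J(\alpha)}]=\E[f\mid\B_{\pa(\alpha)}]\qquad\text{for all }f\in L^\infty(\B_\alpha).
\]
\end{lemma}

\begin{proof}
Well-order $I$, and write $I_\alpha=\{\beta:\beta<\alpha\}$. Any $\B_{I_\alpha}$-measurable function is $\B_J$-measurable for some countable $J\subseteq I_\alpha$. As $L^2(\B_\alpha)$ is separable, there is a countable set $\pa(\alpha)\subseteq I_\alpha$ with
\begin{equation}\label{eq:parents}
\E[f\mid\B_{I_\alpha}]=\E[f\mid\B_{\pa(\alpha)}]\qquad\text{for all }f\in L^2(\B_\alpha).
\end{equation}
Define recursively $\rk\alpha=\sup\{\rk\beta+1:\beta\in\pa(\alpha)\}$. This is a countable ordinal.

Fix $\alpha$ and $f\in L^\infty(\B_\alpha)$, and put $J=J(\alpha)$ and $f'=f-\E[f\mid\B_{\pa(\alpha)}]$. Since $\pa(\alpha)\subseteq J$, it suffices to show that $f'\perp L^2(\B_J)$. We prove by induction on $\gamma\in J$ that $f'$ is orthogonal to $L^2(\B_{(J\cap I_\gamma)\cup\{\gamma\}})$.

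For $\gamma<\alpha$ this follows from \eqref{eq:parents}. Let $\gamma>\alpha$. The induction hypothesis and $\E f'=0$ give $f'\perp L^2(\B_{J\cap I_\gamma})$. Take $\chi\in L^\infty(\B_{J\cap I_\gamma})$ and $\varphi\in L^\infty(\B_\gamma)$. The product $f'\chi$ is $\B_{I_\gamma}$-measurable, so \eqref{eq:parents}, applied to $\gamma$, yields
\[
\E[f'\chi\varphi]=\E\big[f'\chi\,\E[\varphi\mid\B_{\pa(\gamma)}]\big].
\]
The elements of $\pa(\gamma)$ have rank less than $\rk\gamma\leq\rk\alpha$, so $\pa(\gamma)\subseteq J\cap I_\gamma$. Hence the right side is $0$. The products $\chi\varphi$ span a dense subspace of the space in question, which completes the induction.
\end{proof}

The next lemma is the classical construction of an eventually increasing $\omega_1$-chain.

\begin{lemma}\label{lem:chain}
There are sequences of integers $\theta_\xi(n)\in\{0,\dots,n\}$, for $\xi<\omega_1$, such that $\xi<\xi'$ implies $\theta_\xi(n)<\theta_{\xi'}(n)$ for all large $n$.
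\end{lemma}

\begin{proof}
We construct them recursively, with $\theta_\xi(n)=o(n)$ and $\theta_0=0$. For $\xi>0$, list the earlier sequences as $f_1,f_2,\dots$, allowing repetitions, and put $g_k=1+\max_{j\leq k}f_j$. Choose $n_1<n_2<\cdots$ with $g_k(n)\leq n/k$ for $n\geq n_k$. Let $\theta_\xi=g_k$ on $[n_k,n_{k+1})$, and $\theta_\xi=0$ below $n_1$.
\end{proof}

Fix an injection $a:I\to\{0,1\}^\N$. At stage $n$, the index $\alpha$ will use the Poisson process with name
\[
\sigma_n(\alpha)=\big(\ell_n(\alpha),\,a(\alpha)|_{\{1,\dots,n\}}\big)\in\Sigma_n,\qquad\text{where }\ell_n(\alpha)=\theta_{\rk\alpha}(n).
\]
Truncating binary codes in this way is the device used in the Hewitt--Marczewski--Pondiczery theorem.

Next we describe how the local sets are built. By \eqref{eq:leptin}, $G$ has a F{\o}lner sequence $(F_k)$. Fix one, and fix for each $k$ a sequence of finite Borel partitions of $F_k$ whose mesh, in a compatible metric, tends to $0$.

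\begin{definition}
A \emph{rule} $\mathsf R$ consists of one of the sets $F=F_k$, one of its fixed partitions $Y_1,\dots,Y_l$, elements $s_1,\dots,s_m\in G_0$ with $m\geq0$, and probability measures $\kappa(q,\cdot)$ on $\{0,1\}^l$ with rational weights, one for each $q\in\{0,1\}^m$. We attach to it a Borel map $b:\{0,1\}^m\times[0,1]\to\{0,1\}^l$ such that $b(q,\cdot)$ has law $\kappa(q,\cdot)$.

Given a name $\sigma$ and local sets $C_1,\dots,C_m$, we define a local set $C=\mathsf R[\sigma;C_1,\dots,C_m]$ as follows. For $g\in G$ and $\omega\in\Omega$, the \emph{leader} of $g$ is the point $(c,\tau,u)$ of $\omega_\sigma$ which has the least time among those with $g\in Fc$. Then
\begin{equation}\label{eq:rule}
1_C(g\omega)=b_i\Big(\big(1_{C_j}(s_jc\omega)\big)_{j\leq m},\,u\Big),\qquad\text{where }gc^{-1}\in Y_i .
\end{equation}
If there is no unique such point, we set $1_C(g\omega)=0$.
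\end{definition}

The right side of \eqref{eq:rule} is the same for $(g,\omega)$ and $(e,g\omega)$, so the definition makes sense. In words, each leader reads the input sets near its center and then samples a configuration for the elements which it leads. Partitions of this first-come kind are familiar from approximation algorithms; see \cite{CKR}.

We need two properties of leaders. First, $e$ almost surely has a leader $(c,\tau,u)$, and $c^{-1}$ and $u$ are independent and uniform in $F$ and $[0,1]$ respectively. Second, $e$ and $h$ have the same leader whenever the earliest point with center in $F^{-1}\cup F^{-1}h$ has its center in $F^{-1}\cap F^{-1}h$. Hence
\begin{equation}\label{eq:leader}
\PP(e\text{ and }h\text{ have different leaders})\leq\frac{\check\lambda(F^{-1}\sd F^{-1}h)}{\check\lambda(F^{-1})}=\frac{|F\sd h^{-1}F|}{|F|}.
\end{equation}

There are countably many rules, and we enumerate them. Let $\mathcal C_{n,-1}=\{\varnothing\}$. For $0\leq j\leq n$, obtain $\mathcal C_{n,j}$ by adding to $\mathcal C_{n,j-1}$ all sets $\mathsf R[\sigma;C_1,\dots,C_m]$ in which $\mathsf R$ is among the first $n$ rules, $\sigma\in\Sigma_n$ has level $j$, and $C_1,\dots,C_m\in\mathcal C_{n,j-1}$. Each $\mathcal C_{n,j}$ is finite, and its members depend only on the processes of level at most $j$. Our sets will satisfy the following condition.
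\begin{itemize}
\item[$(*)$] Either $C^n_\alpha=\varnothing$, or $C^n_\alpha=\mathsf R[\sigma_n(\alpha);C_1,\dots,C_m]$ with $\mathsf R$ among the first $n$ rules and $C_1,\dots,C_m\in\mathcal C_{n,\ell_n(\alpha)-1}$.
\end{itemize}
This gives $C^n_\alpha\in\mathcal C_{n,\ell_n(\alpha)}\subseteq\mathcal C_{n,n}$, and hence part (i) of Proposition \ref{prop:approx}. It also implies:
\begin{itemize}
\item[$(**)$] If $\beta\in J(\alpha)$, then for all large $n$ the set $C^n_\beta$ does not depend on the process $\omega_{\sigma_n(\alpha)}$.
\end{itemize}
Indeed, if $\rk\beta<\rk\alpha$, then $\ell_n(\beta)<\ell_n(\alpha)$ for large $n$. If the ranks are equal, then $C^n_\beta$ depends only on processes of lower level and on $\omega_{\sigma_n(\beta)}$, and $\sigma_n(\beta)\neq\sigma_n(\alpha)$ for large $n$.

\begin{proof}[Proof of Proposition \ref{prop:approx}]
Write $y^n_\beta(g)$ for the random variable $\omega\mapsto1_{C^n_\beta}(g\omega)$. By inclusion--exclusion, (ii) holds for all patterns with indices in a set $J$ if and only if the finite-dimensional distributions of $(y^n_\beta(g))_{\beta\in J,g\in G}$ converge to those of $(x_\beta(g))_{\beta\in J,g\in G}$. In that case we call $J$ \emph{good}.

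We use transfinite induction on the rank. Let $\xi<\omega_1$. Suppose that sets satisfying $(*)$ have been defined for all indices of rank less than $\xi$, and that every finite set of such indices is good. We define the sets of rank $\xi$ and show that every finite set of indices of rank at most $\xi$ is good.

\medskip\noindent\emph{Construction.}
Fix $\alpha$ of rank $\xi$. Enumerate $\pa(\alpha)\times G_0$ as $(\beta_j,s_j)_{j\geq1}$, and put
\[
q_m(g)=\big(x_{\beta_j}(s_jg)\big)_{j\leq m},\qquad q^n_m(g)=\big(y^n_{\beta_j}(s_jg)\big)_{j\leq m}.
\]
If $\pa(\alpha)=\varnothing$, read all these vectors as empty and use rules with no inputs. Let $\E_m$ denote conditional expectation on $X$ given $q_m(e)$. By martingale convergence, $\E_m$ converges strongly in $L^1$ to the conditional expectation given $\B_{\pa(\alpha)}$.

For each $k$ we define a rule $\mathsf R_k$, with set $F_k$ and elements $s_1,\dots,s_{m_k}$, by making three choices in turn.
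\begin{enumerate}[label=(R\arabic*)]
\item Using dominated convergence, choose $m=m_k$ so large that
\[
\frac1{|F_k|}\int_{F_k}\sum_{v\in\{0,1\}^k}\big\|1_{\{q_k(t)=v\}}-\E_m1_{\{q_k(t)=v\}}\big\|_1\,dt\leq\frac1k .
\]
\item Choose the partition $Y_1,\dots,Y_l$ and points $t_i\in Y_i$ such that $\|x_\alpha(t)-x_\alpha(t_i)\|_1\leq1/k$ for all $t\in Y_i$.
\item Choose $\kappa(q,\cdot)$ within $1/k$, in total variation, of the conditional law of $(x_\alpha(t_i))_{i\leq l}$ given $q_m(e)=q$, whenever this event has positive measure.
\end{enumerate}
Now put
\[
\epsilon_n(k)=\frac1{|F_k|}\int_{F_k}\big\|\Law\big(q^n_{m_k}(e),q^n_k(t)\big)-\Law\big(q_{m_k}(e),q_k(t)\big)\big\|\,dt .
\]
For fixed $k$, the induction hypothesis and dominated convergence give $\epsilon_n(k)\to0$.

Let $k(n)$ be the largest $k\leq n$ such that $\epsilon_n(k)\leq1/k$, the rule $\mathsf R_k$ is among the first $n$ rules, and $\ell_n(\beta_j)<\ell_n(\alpha)$ for all $j\leq m_k$. Each fixed $k$ has these properties for all large $n$, so $k(n)\to\infty$. With $k=k(n)$, define
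\[
C^n_\alpha=\mathsf R_{k}\big[\sigma_n(\alpha);C^n_{\beta_1},\dots,C^n_{\beta_{m_k}}\big].
\]
For the finitely many $n$ for which $k(n)$ does not exist, put $C^n_\alpha=\varnothing$. Then $(*)$ holds.

\medskip\noindent\emph{Verification.}
Fix $h_1,\dots,h_r\in G$, and put
\[
\psi(t)=\prod_{i=1}^rx_\alpha(h_it),\qquad\psi^n=\prod_{i=1}^ry^n_\alpha(h_i).
\]
Let $\varepsilon>0$. By martingale convergence there are $j\in\N$ and a $[0,1]$-valued function $f$ with
\begin{equation}\label{eq:f}
\big\|\E[\psi(t)\mid\B_{\pa(\alpha)}]-f(q_j(t))\big\|_1\leq\varepsilon
\end{equation}
for $t=e$. By invariance, \eqref{eq:f} then holds for every $t\in G$. Let $\E'$ denote conditional expectation on $\Omega$ given all the processes other than $\omega_{\sigma_n(\alpha)}$.

\begin{claim}\label{claim}
$\limsup_n\big\|\E'\psi^n-f(q_j^n(e))\big\|_1\leq\varepsilon$.
\end{claim}

To prove the claim, take $n$ so large that $k=k(n)\geq j$. Write $F=F_k$, $m=m_k$ and
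\[
\eta=\sum_{i=1}^r\frac{|F\sd h_i^{-1}F|}{|F|}.
\]
Call $t\in F$ \emph{interior} if $h_it\in F$ for all $i$. The other elements make up a proportion at most $\eta$ of $F$. For interior $t$, let $\Gamma(t,q)$ be the $\kappa(q,\cdot)$-probability that the coordinates corresponding to the cells containing $h_1t,\dots,h_rt$ all equal $1$. For the other $t$, let $\Gamma(t,q)=0$.

By \eqref{eq:leader}, outside an event of probability at most $\eta$ all the $h_i$ have the same leader $(c,\tau,u)$ as $e$. When they do, $t=c^{-1}$ is interior, and $\psi^n$ is the product of the coordinates of $b(q^n_m(t^{-1}),u)$ just described. The variables $t$ and $u$ are independent and uniform, and the field $q^n_m(\cdot)$ does not depend on $\omega_{\sigma_n(\alpha)}$. Therefore
\[
\Big\|\E'\psi^n-\frac1{|F|}\int_F\Gamma\big(t,q^n_m(t^{-1})\big)\,dt\Big\|_1\leq\eta .
\]
Using first the invariance of $\PP$ under $\omega\mapsto t\omega$, and then $\epsilon_n(k)\leq1/k$, we obtain
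\begin{align*}
\big\|\E'\psi^n-f(q_j^n(e))\big\|_1
&\leq\eta+\frac1{|F|}\int_F\big\|\Gamma(t,q^n_m(e))-f(q^n_j(t))\big\|_1\,dt\\
&\leq\eta+\frac1k+\frac1{|F|}\int_F\big\|\Gamma(t,q_m(e))-f(q_j(t))\big\|_1\,dt .
\end{align*}
For interior $t$, the last integrand is at most
\begin{multline*}
\big\|\Gamma(t,q_m(e))-\E_m\psi(t)\big\|_1+\big\|\E_m\big[\psi(t)-f(q_j(t))\big]\big\|_1\\
+\big\|\E_mf(q_j(t))-f(q_j(t))\big\|_1 .
\end{multline*}
The first term is at most $(r+1)/k$, by (R2) and (R3). The second is at most $\varepsilon$, by \eqref{eq:f} and the fact that $q_m(e)$ is $\B_{\pa(\alpha)}$-measurable. The average of the third over $F$ is at most $1/k$ by (R1), since $f(q_j(t))$ is a $[0,1]$-valued function of $q_k(t)$. Altogether,
\[
\big\|\E'\psi^n-f(q_j^n(e))\big\|_1\leq\varepsilon+2\eta+\frac{r+3}k .
\]
As $n\to\infty$ we have $k\to\infty$ and $\eta\to0$. This proves Claim \ref{claim}.

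\medskip
Now let $J$ be a finite set of indices of rank at most $\xi$. We show that $J$ is good by induction on the number of its elements of rank $\xi$. If there are none, this is our hypothesis. Otherwise choose $\alpha\in J$ of rank $\xi$, so that $J\setminus\{\alpha\}\subseteq J(\alpha)$.

Consider a pattern with indices in $J$. Let $h_1,\dots,h_r$ be the shifts which occur with the index $\alpha$; by induction we may assume $r\geq1$. Take $\psi$, $\psi^n$, $\varepsilon$, $j$ and $f$ as above. Let $\chi$ and $\chi^n$ be the products of the remaining factors of the pattern, on $X$ and on $\Omega$ respectively. By $(**)$, for large $n$ we have $\E[\psi^n\chi^n]=\E[(\E'\psi^n)\chi^n]$. So Claim \ref{claim} gives
\[
\limsup_n\big|\E[\psi^n\chi^n]-\E[f(q^n_j(e))\chi^n]\big|\leq\varepsilon .
\]
The variable $f(q_j^n(e))\chi^n$ involves finitely many indices, and fewer indices of rank $\xi$ than $J$ has. Hence its expectation tends to $\E[f(q_j(e))\chi]$. By \eqref{eq:f}, this limit is within $\varepsilon$ of
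\[
\E\big[\E[\psi(e)\mid\B_{\pa(\alpha)}]\,\chi\big]=\E[\psi(e)\chi],
\]
where the equality is Lemma \ref{lem:rank}. As $\varepsilon$ was arbitrary, $\E[\psi^n\chi^n]\to\E[\psi(e)\chi]$. Thus $J$ is good, which completes both inductions.
\end{proof}

\section{Semigroups with F{\o}lner sequences}\label{sec:semi}

Let $S$ be a countable semigroup with a Reiter sequence $\nu$. For $a,b\in S$ put $E(a,b)=\{x\in S:ax=bx\}$, and write $a\sim b$ if this set is nonempty. The relation $\sim$ and its connection with the F{\o}lner condition are classical; see \cite{AW,Kl} and also \cite{GHS}. We include the short proofs of what we need.

\begin{lemma}\label{lem:quot}
Any finitely many nonempty right ideals of $S$ intersect. The relation $\sim$ is a congruence, and $\bar S=S/{\sim}$ is right cancellative. Let $\pi:S\to\bar S$ be the quotient map, and let $\bar\nu_N$ be the image of $\nu_N$. Then:
\begin{enumerate}[label=\textup{(\arabic*)}]
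\item if $\bar S$ is finite, then $S$ is degenerate;
\item if $\bar S$ is infinite, then $\max_x\bar\nu_N(x)\to0$ and $S$ is non-degenerate;
\item if $S$ has a F{\o}lner sequence, then $\bar S$ is cancellative.
\end{enumerate}
\end{lemma}

\begin{proof}
If $J$ is a right ideal and $s\in J$, then $s^{-1}J=S$, so $\nu_N(J)\to1$. This gives the first assertion. Since $E(a,b)$ is a right ideal, it also shows that $a\sim b$ if and only if $\nu_N(E(a,b))\to1$. So $\sim$ is an equivalence relation. We have $E(ca,cb)\supseteq E(a,b)$ and $E(ac,bc)=c^{-1}E(a,b)$. Hence $a\sim b$ implies $ca\sim cb$, and is equivalent to $ac\sim bc$. Note that $(\bar\nu_N)$ is a Reiter sequence in $\bar S$.

(1) A limit point of $(\bar\nu_N)$ is an invariant probability measure on $\bar S$, so each left multiplication permutes its support. Let $R\subseteq S$ be a set of representatives for this support. For each $s\in S$ there is a permutation $r\mapsto r_s$ of $R$ with $sr\sim r_s$. Given a finite $K\subseteq S$, choose $x$ lying in all the sets $E(sr,r_s)$ with $s\in K$ and $r\in R$. Then $sRx=Rx$ for all $s\in K$. As $K$ exhausts $S$, these sets $Rx$ form a F{\o}lner sequence of cardinality at most $|R|$.

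(2) Take distinct $s_1,\dots,s_M\in\bar S$. For each $x\in\bar S$ the elements $s_ix$ are distinct, and $\bar\nu_N(s_ix)\geq\bar\nu_N(x)-\|s_i\bar\nu_N-\bar\nu_N\|$. Hence $\max_x\bar\nu_N(x)\leq1/M+o(1)$. This applies to any Reiter sequence, so every F{\o}lner sequence has $|F_N|\to\infty$.

(3) Let $(F_N)$ be a F{\o}lner sequence, with uniform measures $u_N$, and suppose $ca\sim cb$. Let $F_N'$ be the set of $y\in F_N$ such that $cy\neq cy'$ for all other $y'\in F_N$. Then $|F_N\setminus F_N'|\leq2(|F_N|-|cF_N|)=o(|F_N|)$. Thus the $u_N$-measures of $a^{-1}F_N'$, $b^{-1}F_N'$ and $E(ca,cb)$ tend to $1$. A point $x$ lying in all three sets satisfies $ax=bx$.
\end{proof}

Consider a m.p.s. for $S$ and a family $(B_\alpha)_{\alpha\in I}$. If $ax=bx$, then $T_x^{-1}(T_a^{-1}B_\alpha\sd T_b^{-1}B_\alpha)=\varnothing$. So, up to null sets, $1_{B_\alpha}\circ T_s$ depends only on $\alpha$ and $\pi(s)$. The joint law $\bar\mu$ of these variables is a measure on $\{0,1\}^{I\times\bar S}$ which is invariant under the shifts
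\[
(R_gz)(\alpha,h)=z(\alpha,hg).
\]
Call a point $z$ \emph{generic} for $\bar\mu$ along $(\bar\nu_N)$ if the measures
\[
\mathcal E(z,\bar\nu_N)=\sum_{g\in\bar S}\bar\nu_N(g)\,\delta_{R_gz}
\]
converge to $\bar\mu$ on all cylinder sets. If $z$ is generic, then the sets $A_\alpha=\{s\in S:z(\alpha,\pi(s))=1\}$ realize $(B_\alpha)$ along $\nu$.

By Lemma \ref{lem:quot}, Theorem \ref{thm:main}(b) is contained in the following statement.

\begin{prop}\label{prop:canc}
If $\bar S$ is infinite and cancellative, then every family of at most $\cc$ measurable sets, in any m.p.s., is realized along $\nu$.
\end{prop}

\begin{proof}
By Ore's theorem \cite[Theorem 1.23]{CP}, a cancellative semigroup in which any two nonempty right ideals meet embeds in a group of right quotients. So $\bar S$ is contained in a countably infinite group $G=\bar S\bar S^{-1}$. Since $\bar S$ generates $G$, the sequence $(\bar\nu_N)$ is a Reiter sequence in $G$.

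We extend $\bar\mu$ to $\{0,1\}^{I\times G}$. Given finitely many coordinates $(\alpha_i,g_i)$, write $g_i=a_ib_i^{-1}$ with $a_i,b_i\in\bar S$. Any $c\in\bigcap_ib_i\bar S$ satisfies $g_ic\in\bar S$ for all $i$. Choose any $c\in\bar S$ with the latter property, and give our coordinates the $\bar\mu$-law of the coordinates $(\alpha_i,g_ic)$. This does not depend on $c$, because $\bar\mu$ is invariant and any two choices have a common right multiple. These laws are consistent, so they define a measure on $\{0,1\}^{I\times G}$ which projects to $\bar\mu$. It is invariant under each $s\in\bar S$, since if $c$ works for the elements $g_is$ then $sc$ works for the $g_i$. Hence it is $G$-invariant.

Apply Theorem \ref{thm:main}(a) to the discrete group $G$ and the sets $\{z:z(\alpha,e)=1\}$. The indicator functions of the resulting subsets of $G$, restricted to $\bar S$, form a generic point for $\bar\mu$.
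\end{proof}

\section{Amenable semigroups without F{\o}lner sequences}\label{sec:noF}

We now prove Theorem \ref{thm:amenable}. When $\bar S$ is not cancellative there is no group to pass to. However, the failure of cancellation itself produces almost invariant sets. We find them among the level sets of the Reiter measures, as in Namioka's derivation of the F{\o}lner condition.

\begin{lemma}\label{lem:split}
Let $S$ be a countable semigroup which is right cancellative but not left cancellative, with a Reiter sequence $\nu$. Let $p_1,\dots,p_M>0$ have sum $1$. There are partitions $S=E_{N,1}\sqcup\dots\sqcup E_{N,M}$ such that, for all $j$ and all $h\in S$,
\[
\nu_N(E_{N,j})\to p_j\quad\text{and}\quad\nu_N(E_{N,j}\sd h^{-1}E_{N,j})\to0 .
\]
\end{lemma}

\begin{proof}
Let $x$ be a random element with law $\nu_N$. For $h\in S$, the set $\{y:(h\nu_N)(y)>1.1\,\nu_N(y)\}$ has $h\nu_N$-measure at most $11\|h\nu_N-\nu_N\|$. So, with probability tending to $1$,
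\begin{equation}\label{eq:mono}
1.1\,\nu_N(hx)\geq(h\nu_N)(hx)\geq\nu_N(x).
\end{equation}
Choose $a\neq b$ and $s$ with $sa=sb$. Then $ax\neq bx$. The law of $ax$ is within $o(1)$ of $\nu_N$, so we may use \eqref{eq:mono} at $ax$ as well as at $x$. With probability tending to $1$ we get
\begin{equation}\label{eq:jump}
\nu_N(sax)\geq\frac{(s\nu_N)(sax)}{1.1}\geq\frac{\nu_N(ax)+\nu_N(bx)}{1.1}\geq\frac{2\nu_N(x)}{1.21}\geq1.5\,\nu_N(x).
\end{equation}

For $\tau>0$ let $L_N(\tau)=\{y:\nu_N(y)\geq\tau\}$. The error terms below are uniform in $\tau$. By \eqref{eq:jump},
\[
\nu_N(L_N(1.5\tau))\geq(sa\nu_N)(L_N(1.5\tau))-o(1)\geq\nu_N(L_N(\tau))-o(1).
\]
Thus $\nu_N(L_N(\tau)\setminus L_N(1.5\tau))=o(1)$. Together with \eqref{eq:mono}, this gives $\nu_N(L_N(\tau)\setminus h^{-1}L_N(\tau))=o(1)$. The sets $L_N(\tau)$ and $h^{-1}L_N(\tau)$ have the same measure up to $o(1)$, so their symmetric difference has measure $o(1)$.

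Finally, as $\tau$ decreases from $2$ to $0$, the quantity $\nu_N(L_N(\tau))$ increases from $0$ to $1$ by jumps of size $o(1)$. We can therefore cut $S$ at $M-1$ suitable values of $\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:amenable}\textup{(1)}]
By Lemma \ref{lem:quot}, $\bar S$ is infinite. If it is cancellative, Proposition \ref{prop:canc} applies to the whole sequence. So assume that it is not left cancellative. Since $\max_x\bar\nu_N(x)\to0$, there are $N_1<N_2<\cdots$ and pairwise disjoint finite sets $Q_k\subseteq\bar S$ with $\bar\nu_{N_k}(Q_k)\to1$. This subsequence does not depend on any system. It suffices to show that, for countable $I$, every invariant probability measure $\bar\mu$ on the compact metrizable space $Y=\{0,1\}^{I\times\bar S}$ has a generic point along $(\bar\nu_{N_k})$.

We first find points $z_N\in Y$ with
\begin{equation}\label{eq:zN}
\mathcal E(z_N,\bar\nu_N)\to\bar\mu .
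\end{equation}
By the Krein--Milman theorem and a diagonal argument, we may assume for this purpose that $\bar\mu=\sum_{j\leq M}p_j\mu_j$, with $p_j>0$ and each $\mu_j$ an extreme invariant measure. Take $E_{N,j}$ from Lemma \ref{lem:split}, and let $\nu_{N,j}$ be the normalized restriction of $\bar\nu_N$ to $E_{N,j}$. For each $j$ this is a Reiter sequence, because
\[
\|h(1_E\bar\nu_N)-1_E\bar\nu_N\|\leq\bar\nu_N(E\sd h^{-1}E)+\|h\bar\nu_N-\bar\nu_N\| .
\]

The usual proof of the mean ergodic theorem applies to $\nu_{N,j}$. Indeed, the operators $f\mapsto f\circ R_h$ are isometries of $L^2(\mu_j)$. So a function orthogonal to all coboundaries $f-f\circ R_h$ is invariant, and hence constant by extremality. On a coboundary we have
\[
\Big\|\sum_g\nu_{N,j}(g)\,(f-f\circ R_h)\circ R_g\Big\|_2\leq\|f\|_2\,\|\nu_{N,j}-h\nu_{N,j}\|\to0 .
\]
It follows that $\mathcal E(z,\nu_{N,j})\to\mu_j$ in $\mu_j$-probability. We can thus choose $z_{N,j}\in Y$ with $\mathcal E(z_{N,j},\nu_{N,j})\to\mu_j$. Let $z_N$ agree with $z_{N,j}$ on $I\times E_{N,j}$. The almost invariance of the sets $E_{N,j}$ gives \eqref{eq:zN}.

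For a general invariant $\bar\mu$, take points as in \eqref{eq:zN}, and let $z$ agree with $z_{N_k}$ on $I\times Q_k$ for each $k$. For every $h\in\bar S$ we have $\bar\nu_{N_k}(h^{-1}Q_k)\to1$. Hence $z$ is generic for $\bar\mu$ along $(\bar\nu_{N_k})$.
\end{proof}

The obstruction in part (2) comes from Ramsey theory: every finite coloring of increasing tuples is constant on the tuples from some infinite set. We use this fact in its ultrafilter form.

\begin{proof}[Proof of Theorem \ref{thm:amenable}\textup{(2)}]
Let $\N_0=\{0,1,\dots\}$. Let $S$ be the set of strictly increasing maps $\N_0\to\N_0$ with cofinite range, with the product $st=t\circ s$. This is a countably infinite, right cancellative monoid. It is generated by the maps $r_0,r_1,\dots$, where $r_i$ has range $\N_0\setminus\{i\}$.

For $n_0<\dots<n_k$, let $[n_0,\dots,n_k]\in S$ be the map whose successive values are $n_0,\dots,n_k,n_k+1,n_k+2,\dots$. For $i<k$, the element $r_i[n_0,\dots,n_k]$ is obtained by deleting $n_i$ from the list. Fix a non-principal ultrafilter $\mathcal U$ on $\N_0$, and put
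\[
u_k(A)=\lim_{n_0\to\mathcal U}\cdots\lim_{n_k\to\mathcal U}1_A([n_0,\dots,n_k]),\qquad A\subseteq S .
\]
Each $u_k$ is a finitely additive $\{0,1\}$-valued probability measure, and
\begin{equation}\label{eq:face}
u_k(r_i^{-1}A)=u_{k-1}(A)\qquad\text{for }i<k .
\end{equation}
Fix a Banach limit, and let $m(A)$ be its value on the sequence $(u_k(A))_k$. By \eqref{eq:face}, $m$ is a left invariant mean, so $S$ is amenable. Since $\bar S=S$ is infinite, $S$ is non-degenerate. For $A\subseteq S$ write $A'=r_0^{-1}A\sd r_1^{-1}A$. As $u_k$ is $\{0,1\}$-valued, \eqref{eq:face} gives $u_k(A')=0$ for $k\geq2$. Thus
\[
m(A')=0\qquad\text{for every }A\subseteq S .
\]

We convert $m$ into a Reiter sequence by Day's convexity argument \cite{Day}. Let $K_n$ be finite sets increasing to $S$, and fix $n$ and $A$. There is a net of finitely supported probability measures $\rho$ converging weak$^*$ to $m$. Along it, $\rho(A')\to0$, and $s\rho-\rho\to0$ weakly in $\ell^1(S)$ for each $s$. By Mazur's theorem, some finitely supported probability measure $\rho$ satisfies
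\[
\|s\rho-\rho\|<1/n\ \text{ for all }s\in K_n,\qquad\rho(A')<1/n .
\]
For fixed $\rho$, the last inequality is an open condition on $A\in\{0,1\}^S$. By compactness, there is a finite set $\mathcal M_n$ of measures satisfying the first condition such that every $A$ has $\rho(A')<1/n$ for some $\rho\in\mathcal M_n$. Listing the members of $\mathcal M_1,\mathcal M_2,\dots$ in turn gives a Reiter sequence $\nu$ with
\begin{equation}\label{eq:bad}
\liminf_N\nu_N(r_0^{-1}A\sd r_1^{-1}A)=0\qquad\text{for every }A\subseteq S .
\end{equation}

Finally, let $X=\{0,1\}^{\N_0}$ with the uniform product measure $\mu$, and let $T_sx=x\circ s$. This is a m.p.s. for $S$. For $B=\{x:x(0)=1\}$ we have $T_{r_0}^{-1}B=\{x:x(1)=1\}$ and $T_{r_1}^{-1}B=B$. A set $A$ realizing $B$ along $\nu$ would therefore satisfy $d_\nu(r_0^{-1}A\sd r_1^{-1}A)=1/2$, contradicting \eqref{eq:bad}.
\end{proof}

\end{document}
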